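# Levi-Civita connections on all simple quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger and Schmüdgen proved that every invariant metric on the $N^2$-dimensional bicovariant calculi of $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$ has a unique Levi-Civita connection. We extend this to symmetric invariant metrics on every simple quantum group and on calculi of arbitrary highest weight, outside a finite set of algebraic values of $q$. For transcendental $q$ this covers all finite-dimensional bicovariant calculi. We also characterize the exceptional values of $q$. The smallest calculus of $E_6$ has none, and those of $G_2$, $F_4$, $E_7$ have no positive ones. The smallest calculus of $E_8$ does have a positive exceptional value.

## 1. Introduction

Let $G$ be a simply connected simple complex group and $\mathcal A=\mathcal O_q(G)$. Throughout, $q\in\mathbb C^\times$ is not a root of unity. Let $U_\lambda$ be the simple module of highest weight $\lambda$.

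Jurčo's construction [Ju] gives a bicovariant calculus $\Gamma(\lambda,\zeta)$ of dimension $(\dim U_\lambda)^2$ for each $\lambda$ and each central element $\zeta\in G$ with $(\lambda,\zeta)\ne(0,1)$. Call a bicovariant calculus *standard* if, as a bicovariant bimodule, it is a finite direct sum of these. For transcendental $q$, every finite-dimensional bicovariant calculus is standard ([BS], [HS2]; see also [Ma]).

We use the definitions of Heckenberger and Schmüdgen [HS], recalled in Section 2. In particular, a *Levi-Civita connection* is bicovariant, torsion-free and compatible with the metric.

### Previous results

Theorems 4.2 and 5.2 of [HS] prove existence and uniqueness for the calculi attached to the vector representations of $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$. All invariant metrics are symmetric in those cases. The proofs solve explicit linear systems in 6 and 15 unknowns.

Bhowmick and Mukhopadhyay [BM] gave a sufficient criterion for general bicovariant calculi, using a different notion of compatibility. They verified it for cocycle twists of classical groups. Mukhopadhyay [Mu] verified it for the four-dimensional calculi on $SU_q(2)$, for all but finitely many $q$. Aschieri and Weber [AW] pointed out a centrality assumption implicit in [BM] and extended that approach to conformal classes of metrics, with $SL_q(2)$ as the Drinfeld–Jimbo example. In other frameworks there are a general criterion of Mesland and Rennie [MR] and a theorem for irreducible quantum flag manifolds [BGKO].

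To my knowledge, no existence and uniqueness theorem was known for bicovariant calculi on an exceptional quantum group, or for the higher calculi on any $\mathcal O_q(G)$.

### New results

**Theorem A.** *Let $\Gamma$ be a standard calculus with highest weights $\lambda_1,\dots,\lambda_k$. There is a polynomial $f\in\mathbb Z[t]$, depending only on $G$ and these weights, such that $|f(1)|$ is a power of $2$ and the following hold whenever $f(q)\neq0$.*

1. *Every symmetric invariant metric on $\Gamma$ has exactly one Levi-Civita connection. It is given by formula (6).*
2. *No other left-covariant connection is torsion-free and compatible with the metric.*

*In particular, these conclusions hold for all $G$ and all standard calculi at once if $1/(q-1)$ is not integral over $\mathbb Z[1/2]$. This includes every transcendental $q$, and every reduced fraction $q=a/b$ with $a-b$ divisible by an odd prime.*

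**Theorem B.** *For a standard calculus, exactly one of the following holds.*

- *Every symmetric invariant metric has exactly one Levi-Civita connection.*
- *Every symmetric invariant metric has none or infinitely many. We then call $q$ exceptional.*

*For $\Gamma(\lambda,\zeta)$, let $m(\lambda)$ be the largest multiplicity of a simple module in $U_\lambda^{\otimes3}$. If $m(\lambda)\le3$, no $q$ is exceptional. If $m(\lambda)\le4$, no $q>0$ is exceptional.*

Proposition 4 gives an exact criterion for $q$ to be exceptional.

**Theorem C.** *On each of the following calculi $\Gamma(\lambda,\zeta)$, all invariant metrics are symmetric, and the exceptional values are as stated.*

| $G$ | $U_\lambda$ | Exceptional values of $q$ |
|---|---|---|
| types $A,B,C,D$ | vector representation | none |
| $E_6$ | dimension $27$ | none |
| $G_2,\ F_4,\ E_7$ | dimension $7,\ 26,\ 56$ | none positive |
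| $E_8$ | dimension $248$ | at least one with $q>1$ |
| $SL_2$ | dimension $2$ or $3$ | none |
| $SL_2$ | dimension $4$ | at least one, but none positive |
| $SL_2$ | any dimension $\ge5$ | at least one with $q>1$ |

The first and fifth rows recover the theorems of [HS], with $Spin$ in place of $O$. The last two rows show that the bounds 3 and 4 in Theorem B are sharp, and that Theorem A needs its restriction on $q$.

The proofs rest on an action of $PSL_2(\mathbb Z)$ on the space of bicovariant connections. Torsion and compatibility become eigenspace conditions for two involutions that do not depend on the metric.

Treating the Levi-Civita problem as a problem about two subspaces also occurs in [BM] and [MR]. Our involutions come from Drinfeld's unitarized braiding, as in [BZ] and [HK]. The use of small representations of the braid group $B_3$ for exceptional quantum groups follows an idea of Tuba and Wenzl [TW], although we do not need their classification.

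## 2. Setting

### Quantum groups

Write $q=e^\hbar$ and $q^t=e^{t\hbar}$, with $\hbar$ real if $q>0$. The sets $q^{\mathbb Q}$ and $-q^{\mathbb Q}$ are disjoint. For a diagonalizable operator $x$ with spectrum in $\pm q^{\mathbb Q}$, let $\operatorname{sgn}x$ act by $\pm1$ on the eigenspaces with eigenvalue in $\pm q^{\mathbb Q}$.

Let $\mathcal C$ be the category of finite-dimensional $\mathcal A$-comodules, that is, of type 1 modules over $U_q(\mathfrak g)$. Short roots have squared length 2. Put $\kappa(\lambda)=(\lambda,\lambda+2\rho)$. We use three standard facts ([KS], [Lu], [NT]).

**(F1)** $\mathcal C$ is a semisimple ribbon category with the classical fusion rules. Its twist $\vartheta$ acts on $U_\lambda$ by $q^{\kappa(\lambda)}$, and its braiding satisfies
$$\vartheta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\vartheta_X\otimes\vartheta_Y).$$
Hence $c_{X,X}$ is diagonalizable with spectrum in $\pm q^{\mathbb Q}$. If $U_\lambda^{\otimes2}$ is multiplicity-free, the braiding acts on its summand $U_\nu$ by $\pm q^{\kappa(\nu)/2-\kappa(\lambda)}$. The sign is $+$ on constituents of the classical symmetric square and $-$ on those of the exterior square.

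**(F2)** The modules $U_\lambda$ have weight bases in which the Chevalley generators act by matrices over $\mathbb Z[q^{\pm1}]$, giving the classical modules at $q=1$. On tensor products of these modules and their duals, the braiding is the product of the flip, the diagonal operator $q^{(\mathrm{wt},\mathrm{wt})}$, and a unipotent matrix over $\mathbb Z[q^{\pm1}]$. This matrix is the identity at $q=1$. Its off-diagonal terms raise the first weight and lower the second.

**(F3)** If $q>0$, then $U_\lambda$ has an inner product for which the braiding of $U_\lambda^{\otimes2}$ is self-adjoint.

### Calculi

A bicovariant bimodule is determined by its space $V\in\mathcal C$ of left-invariant elements together with the maps
$$\sigma_X:V\otimes X\to X\otimes V,\qquad v\otimes x\mapsto x_{(0)}\otimes S(x_{(1)})\,v\,x_{(2)}.$$
These are natural in $X\in\mathcal C$ and satisfy $\sigma_{X\otimes Y}=(1\otimes\sigma_Y)(\sigma_X\otimes1)$. Thus $V$ is an object of the Drinfeld centre of $\mathcal C$. Woronowicz's braiding [Wo] is $\sigma=\sigma_V$. A subscript $i$, as in $\sigma_i$, means action on tensor factors $i$ and $i+1$.

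For $\Gamma(\lambda,\zeta)$, with $U=U_\lambda$, one has
$$V=U\otimes U^*,\qquad \sigma_X=(\zeta\otimes1_V)(c_{U,X}\otimes1)(1\otimes c_{X,U^*}^{-1}).\tag{1}$$
Here $\zeta$ acts on weight $\mu$ by $\mu(\zeta)$. The differential is $\mathrm da=\theta a-a\theta$, where $\theta\in V$ is the canonical invariant element.

This is a first order calculus for every $q$ under consideration, because $V$ is simple in the centre. Indeed, by (F2) the diagonal coefficient of $\sigma_{U_\mu}$ at the highest weight vector acts on tensors of weights $(\alpha,\beta)$ by $\mu(\zeta)q^{(\mu,\alpha-\beta)}$. So any subobject is graded by the pair $(\alpha,\beta)$. It is then stable under the Chevalley generators acting on each factor separately, and hence equals $0$ or $V$. The nonzero sub-bimodule $\mathcal A\,\mathrm d\mathcal A$ is therefore the whole bimodule.

For a standard calculus, $\sigma$ is diagonalizable with spectrum in $\pm q^{\mathbb Z}$ (Lemma 1). Put
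$$s=\operatorname{sgn}\sigma,\qquad K=\ker(s-1),\qquad \Gamma^2=(\Gamma\otimes_{\mathcal A}\Gamma)/\mathcal AK.$$
Thus we divide by the eigenspaces whose eigenvalues tend to 1 as $q\to1$. This is the choice made in [HS], following [CSWW]. The eigenvalues concerned there are $1$ for $SL_q(N)$, and $1,q^{\pm N}$ for $O_q(N)$ and $Sp_q(N)$. Since $K\supset\ker(\sigma-1)$, Woronowicz's exterior derivative induces a bicovariant map $\mathrm d:\Gamma\to\Gamma^2$.

### Metrics and connections

As in [HS, Sections 2 and 3], we describe these by their restrictions to $V$.

An *invariant metric* is a nondegenerate morphism $g:V\otimes V\to\mathbb C$ in $\mathcal C$. It is *symmetric* if $g\sigma=g$. We do not assume that it extends to a bimodule map. Its inverse is the invariant tensor $\hat g\in V\otimes V$ with
$$(g\otimes1)(v\otimes\hat g)=v=(1\otimes g)(\hat g\otimes v).$$

Left-covariant connections correspond to linear maps $D:V\to V\otimes V$ through $\nabla(av)=\mathrm da\otimes v+aDv$. The connection is *bicovariant* exactly when $D$ is a morphism in $\mathcal C$. It is *torsion-free* if $Dv$ represents $\mathrm dv$ modulo $K$. By [HS, Lemma 3.4], it is *compatible* with $g$ exactly when
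$$(1\otimes g)(D\otimes1)+(g\otimes1)(1\otimes\sigma D)=0.\tag{2}$$

## 3. Two involutions

Let $V=\bigoplus_i U_{\lambda_i}\otimes U_{\lambda_i}^*$ belong to a standard calculus. Put $U=\bigoplus_iU_{\lambda_i}$ and $c=c_{U,U}$. For a multi-index $I=(i_1,\dots,i_n)$, put $U_I=U_{\lambda_{i_1}}\otimes\dots\otimes U_{\lambda_{i_n}}$. Let $W\subset V^{\otimes3}$ be the space of invariant tensors, and let $\Delta=\sigma_1\sigma_2\sigma_1$.

**Lemma 1.** *There is an isomorphism in $\mathcal C$*
$$V^{\otimes n}\cong\bigoplus_I\operatorname{End}_{\mathbb C}(U_I)\subset\operatorname{End}_{\mathbb C}(U^{\otimes n})$$
*under which $\sigma_i$ becomes conjugation by $c_i$. Consequently:*

1. *$\sigma$ is diagonalizable with spectrum in $\pm q^{\mathbb Z}$, and $s_i$ is conjugation by $\operatorname{sgn}c_i$.*
2. *$W\cong\bigoplus_I\operatorname{End}_{\mathcal C}(U_I)$, summed over triples $I$, and $\Delta^2=1$ on $W$.*

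*Proof.* The weights of $V$ lie in the root lattice, so the central elements in (1) do not affect $\sigma$. We may therefore regard $V$ as a summand of $P\otimes Q$, where
$$P=(U,c_{U,-}),\qquad Q=(U^*,c_{-,U^*}^{-1})$$
are objects of the centre.

The double braiding of $P$ and $Q$ is the identity (compare [Mü]). So in a braid diagram we may place all $P$-strands above all $Q$-strands. Shuffling the factors $P$ to the left then identifies $(P\otimes Q)^{\otimes n}$ with $U^{\otimes n}\otimes(U^*)^{\otimes n}$, and $\sigma_i$ with $c_i\otimes(c'_i)^{-1}$, where $c'=c_{U^*,U^*}$.

The half twist on $(U^*)^{\otimes n}$ conjugates $c'_i$ to $c'_{n-i}$. Under the order-reversing identification $(U^*)^{\otimes n}=(U^{\otimes n})^*$, the latter is the transpose of $c_i$. This gives the required isomorphism.

By (F1), $\sigma^2$ acts on $\operatorname{End}_{\mathbb C}(U_{\lambda_i}\otimes U_{\lambda_j})$ as conjugation by the twist. It is thus diagonalizable with eigenvalues $q^{\kappa(\mu)-\kappa(\nu)}$, where $\beta=\mu-\nu$ lies in the root lattice. The exponent $2(\nu+\rho,\beta)+(\beta,\beta)$ is an even integer. Since signs are multiplicative, assertion 1 follows.

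Finally, the full twist $(c_1c_2c_1)^2$ acts on $U_I$ as a scalar multiple of $\vartheta_{U_I}$. This commutes with $\operatorname{End}_{\mathcal C}(U_I)$, which proves assertion 2. ∎

Let $g_0$ be the orthogonal sum of the forms $x\otimes y\mapsto\operatorname{tr}_q(xy)$ on the summands $\operatorname{End}_{\mathbb C}(U_{\lambda_i})$ of $V$. It is an invariant metric.

**Lemma 2.** *The metric $g_0$ is symmetric. For any invariant metric $g$, write*
$$\hat g=(b\otimes1)\hat g_0=(1\otimes b')\hat g_0,\qquad b,b'\in\operatorname{Aut}_{\mathcal C}(V).$$
*Then the conditions $g\sigma=g$, $\ \sigma\hat g=\hat g$ and $b=b'$ are equivalent. If $U_\lambda^{\otimes2}$ is multiplicity-free, every invariant metric on $\Gamma(\lambda,\zeta)$ is symmetric.*

*Proof.* We first show that $g_0\sigma=g_0$ and $\sigma\hat g_0=\hat g_0$. It suffices to treat simple $U$. Put
$$\phi=1\otimes c_{U,U^*}^{-1}\otimes1:\ V\otimes V\to U^{\otimes2}\otimes(U^{\otimes2})^*=\operatorname{End}_{\mathbb C}(U^{\otimes2}).$$
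By (1), $\phi\sigma\phi^{-1}$ is conjugation by $c$.

The form $g_0$ consists of two nested evaluations, and $\hat g_0$ of two nested coevaluations. The morphism spaces between $\mathbb C$ and $U\otimes U^*$ are one-dimensional. Hence $g_0\phi^{-1}$ is a multiple of the quantum trace, and $\phi\hat g_0$ is a multiple of the identity. Both are fixed by conjugation by $c$.

For general $g$ we have $g=g_0(1\otimes b^{-1})=g_0(b'^{-1}\otimes1)$. Naturality gives $\sigma(1\otimes b')=(b'\otimes1)\sigma$. Therefore
$$g\sigma=g_0(1\otimes b'^{-1}),\qquad \sigma\hat g=(b'\otimes1)\hat g_0,$$
and the equivalences follow.

In the multiplicity-free case, $\operatorname{End}_{\mathcal C}(U^{\otimes2})$ is commutative, so $\sigma$ fixes every invariant 2-tensor. ∎

Every element of $V^{\otimes3}$ equals $(E\otimes1)\hat g_0$ for a unique linear map $E:V\to V\otimes V$. Define invertible operators on $V^{\otimes3}$ by
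$$R\big((E\otimes1)\hat g_0\big)=(1\otimes E)\hat g_0,\qquad J=R^{-1}\sigma_1 .$$

Let $D_0:V\to\ker(s+1)$ be the unique lift of $\mathrm d:V\to(V\otimes V)/K$, as in [BM]. It is a morphism in $\mathcal C$.

**Proposition 3.** *The operator $J$ preserves $W$, and on $W$*
$$J=\sigma_1^{-1}\Delta\sigma_1,\qquad J^2=1.\tag{3}$$
*Let $g$ be a symmetric invariant metric. Encode a left-covariant connection by $T=(D\otimes1)\hat g$, and put $T_0=(D_0\otimes1)\hat g\in W$. The connection is bicovariant exactly when $T\in W$. Moreover,*
$$\text{it is torsion-free}\iff(s_1-1)T=-2T_0,\tag{4}$$
$$\text{it is compatible with }g\iff JT=-T.\tag{5}$$

*Proof.* The tensor $(E\otimes1)\hat g_0$ is invariant exactly when $E$ is a morphism. In that case naturality and Lemma 2 give
$$\sigma_2\sigma_1(1\otimes E)\hat g_0=(E\otimes1)\sigma\hat g_0=(E\otimes1)\hat g_0 .$$
So $R^{-1}=\sigma_2\sigma_1$ on $W$, and $J=\sigma_2\sigma_1^2=\sigma_1^{-1}\Delta\sigma_1$ there. Lemma 1 now gives (3).

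Likewise, $T\in W$ exactly when $D$ is a morphism. The connection is torsion-free exactly when $s(D-D_0)=D-D_0$. Since $sD_0=-D_0$, this is (4).

Apply (2) to the two middle factors of $\hat g\otimes\hat g$. By nondegeneracy, (2) is equivalent to
$$(1\otimes D)\hat g+\sigma_1(D\otimes1)\hat g=0.$$
Since $b=b'$, taking $E=Db$ shows that $(1\otimes D)\hat g=RT$. Thus (2) says $RT+\sigma_1T=0$, which is (5). ∎

## 4. Proof of Theorem A

Equations (4) and (5) imply $(s_1+J)T=-2T_0$. If $s_1+J$ is invertible on $W$, the only possible Levi-Civita connection is therefore given by
$$T=-2\,(s_1+J)^{-1}T_0,\qquad Dv=(1\otimes1\otimes g)(T\otimes v).\tag{6}$$

This $T$ is indeed a solution. On $W$ we have $(s_1+J)J=s_1(s_1+J)$, so
$$(s_1+J)JT=-2s_1T_0=2T_0.$$
Hence $JT=-T$, and then (4) holds too. If $s_1+J$ is invertible on all of $V^{\otimes3}$, uniqueness holds among all left-covariant connections.

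It remains to construct $f$. By (1) and (F2), the matrix of $\sigma$ has entries in $\mathbb Z[q^{\pm1}]$, because weights pair integrally with the root lattice. The matrices of $g_0$ and $\hat g_0$ are monomial, with integer powers of $q$ as nonzero entries. So $J$ also has entries in $\mathbb Z[q^{\pm1}]$.

At $q=1$, the braiding $\sigma$ is the flip $\tau$, and $R(x\otimes y\otimes z)=z\otimes x\otimes y$. Thus $J=\tau_2$ at $q=1$.

Choose $n$, independently of $q$, so that every eigenvalue of $\sigma$ is $\pm q^j$ with $|j|\le n$. Put
$$p(x)=\prod_{|j|\le n}(x-q^j),\qquad Y_\pm=p(-\sigma_1)\pm p(\sigma_1).$$
Evaluating on eigenspaces shows that $Y_+$ is invertible and
$$s_1=Y_-Y_+^{-1}.\tag{7}$$
So $s_1+J$ is invertible on $V^{\otimes3}$ exactly when the Laurent polynomial
$$F(q)=\det(Y_-+JY_+)\in\mathbb Z[q^{\pm1}]$$
does not vanish at $q$.

At $q=1$ we have $Y_-+JY_+=(-2)^{2n+1}\tau_1(1+\tau_1\tau_2)$. The eigenvalues of $\tau_1\tau_2$ are $1$ and conjugate pairs $\omega,\bar\omega$ of primitive cube roots of unity. As $(1+\omega)(1+\bar\omega)=1$, the number $|F(1)|$ is a power of 2. Multiply $F$ by a power of the variable to obtain $f\in\mathbb Z[t]$.

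Finally, the constant term of $f(1+t)$ is a unit of $\mathbb Z[1/2]$. So $f(q)=0$ implies that $1/(q-1)$ is integral over $\mathbb Z[1/2]$. For $q=a/b$ in lowest terms, this forces $|a-b|$ to be a power of 2. ∎

## 5. The exact criterion

We use the following **continuity principle**. Let $\hbar$ range over the connected set $\{0\}\cup(\mathbb C\setminus2\pi i\mathbb Q)$. By (F2), the highest weight vectors of a given weight in a tensor product form the kernel of a matrix depending continuously on $\hbar$. This kernel has constant dimension, so it varies continuously.

Braidings are continuous in $\hbar$. So are their signs, by (7) and its analogue with rational exponents. Consequently, a continuous family of operators on such a space satisfying $x^2=1$ or $x^3=1$ has constant eigenvalue multiplicities. These can be computed at $\hbar=0$, where braidings and their signs are flips.

For $U=U_\lambda$, let $M_\mu\subset U^{\otimes3}$ be the space of highest weight vectors of weight $\mu$. On it, $(c_1c_2c_1)^2=\gamma^6$, where $\gamma=q^{(\kappa(\mu)-3\kappa(\lambda))/6}$. Define operators on $M_\mu$ by
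$$a=\gamma^{-1}c_1,\qquad \delta=\gamma^{-3}c_1c_2c_1,\qquad \epsilon=\operatorname{sgn}a,\qquad z=\epsilon\delta .$$
The braid relation gives
$$\delta^2=(\delta a)^3=1.\tag{8}$$
Call $M_\mu$ *good* if $z$ has no pair of opposite eigenvalues $\xi,-\xi$.

**Proposition 4.** *For a standard calculus the following are equivalent.*

1. *Some symmetric invariant metric has exactly one Levi-Civita connection.*
2. *Every symmetric invariant metric has exactly one.*
3. *The operator $s_1+J$ is invertible on $W$.*

*For $\Gamma(\lambda,\zeta)$, they hold exactly when every $M_\mu$ is good.*

*Proof.* Section 4 gives $3\Rightarrow2$. Since $g_0$ is symmetric, $2\Rightarrow1$.

Assume 1, and write $W_\pm(x)$ for the eigenspaces of an involution $x$ on $W$. Uniqueness and Proposition 3 give $W_+(s_1)\cap W_-(J)=0$. At $\hbar=0$ the involutions $s_1$ and $J$ are conjugate transpositions, so their traces on $W$ always agree. Hence $W=W_+(s_1)\oplus W_-(J)$.

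By Lemma 1, $W$ is a semisimple matrix algebra, and both involutions act by conjugation. They therefore preserve the nondegenerate form $\operatorname{tr}(xy)$ on $W$. Taking orthogonal complements gives $W_-(s_1)\cap W_+(J)=0$.

The kernel of $s_1+J$ on $W$ is $s_1$-stable, because $(s_1+J)s_1=J(s_1+J)$. Any $s_1$-eigenvector in it would lie in one of the two zero intersections. This proves 3.

For the last claim, note that on $W=\bigoplus_\mu\operatorname{End}(M_\mu)$ we have
$$\sigma_1(s_1+J)\sigma_1^{-1}=s_1(1+s_1\Delta).$$
On each summand, $s_1\Delta$ is conjugation by $z$. Its eigenvalues are the ratios of eigenvalues of $z$. ∎

The Levi-Civita connections of a metric form an affine space, possibly empty. So Proposition 4 proves the dichotomy in Theorem B.

## 6. Multiplicity at most four

Fix $M=M_\mu$. Its *type* $(m_+,m_0,m_-)$ lists the multiplicities of the trivial, two-dimensional and sign representations of $S_3$ in $M$ at $\hbar=0$. There $\epsilon$ and $\delta$ are transpositions and $\delta a$ is a 3-cycle. By continuity,
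$$\begin{gathered}\operatorname{tr}\epsilon=\operatorname{tr}\delta=m_+-m_-,\qquad \det a=(-1)^{m_0+m_-},\\ \operatorname{tr}(\delta a^{\pm1})=m_++m_--m_0.\end{gathered}\tag{9}$$
From (8) we also get $a\delta a=\delta a^{-1}\delta$. This identity and its inverse give
$$\operatorname{tr}(\delta a^{\pm2})=\operatorname{tr}a^{\mp1}.\tag{10}$$

Write $M=M_+\oplus M_-$ for the eigenspaces of $\epsilon$, and let $A$ and $B$ be the corresponding diagonal blocks of $\delta$. Then
$$\tfrac12(z+z^{-1})=A\oplus(-B),\qquad \epsilon z\epsilon=z^{-1}.\tag{11}$$
In particular, **if $B$ is singular, then $M$ is not good**, since $z$ then has both eigenvalues $i$ and $-i$.

If $m_0=0$, then $\delta a=1$, so $a=\delta=\epsilon$ and $z=1$. Changing the signs of $a,\delta,\epsilon$ preserves $z$ and exchanges $m_+$ with $m_-$. We may therefore assume $m_0\ge1$ and $m_+\ge m_-$.

**Lemma 5.** *If $\dim M\le3$, then $M$ is good.*

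*Proof.* The type is $(0,1,0)$ or $(1,1,0)$. In both cases $B$ is a scalar and $\operatorname{tr}z=\operatorname{tr}\delta-2B$. Recall that a sum of two elements of $q^{\mathbb Q}$ is never zero.

In type $(0,1,0)$, the eigenvalues of $a$ are $u^{-1}$ and $-u$, with $u\in q^{\mathbb Q}$. Computing $\operatorname{tr}\big(\delta(a-u^{-1})\big)$ by (9) gives $B=1/(u+u^{-1})$. So $\operatorname{tr}z\ne0$, as required.

In type $(1,1,0)$, the eigenvalues are $x,y,-u$, with $x,y,u\in q^{\mathbb Q}$. Computing $\operatorname{tr}\big(\delta a^{-1}(a-x)(a-y)\big)$ gives
$$B=\frac{u(x+y)}{(u+x)(u+y)},\qquad 1-B=\frac{u^2+xy}{(u+x)(u+y)}.$$
Thus $B\ne0,1$. As a product of two reflections, $z$ has eigenvalues $1,\xi,\xi^{-1}$, and $\xi+\xi^{-1}=-2B$. Hence $\xi\ne-1$ and $\xi\ne-\xi^{-1}$. ∎

For the rest of this section let $q>0$. By (F3), the operators $a,\delta,\epsilon$ are self-adjoint, so $\delta$ and $z$ are unitary. Consider
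$$H=\delta\big(1+\delta a+(\delta a)^2\big)=\delta+a+a\delta a.$$
This operator is self-adjoint and has constant rank $m_++m_-$. Its signature is therefore constant for $\hbar\in\mathbb R$. Evaluating at $\hbar=0$ shows that it has $m_+$ positive and $m_-$ negative eigenvalues.

In an orthonormal eigenbasis of $a$ on $M_-$, with eigenvalues $-u_i$, we have
$$B_{ii}=\frac{H_{ii}+u_i}{1+u_i^2},\qquad B_{ij}=\frac{H_{ij}}{1+u_iu_j}\quad(i\ne j).\tag{12}$$

**Lemma 6.** *If $q>0$, $m_-=0$ and $B$ is positive definite, then $M$ is good.*

*Proof.* Here $H\ge0$. Suppose $Bv=v$ for a unit vector $v\in M_-$. Since $\delta$ is unitary, $\delta v=v$. Using $a\delta a=\delta a^{-1}\delta$, we get the contradiction
$$\langle Hv,v\rangle=1+\langle(a+a^{-1})v,v\rangle\le-1.$$
So the spectrum of $B$ lies in $(0,1)$.

Write $\delta=\begin{pmatrix}A&C\\C^*&B\end{pmatrix}$. Then $C^*C=1-B^2$ is invertible and $AC=-CB$. Thus the restriction of $A$ to $\operatorname{im}C$ is similar to $-B$.

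On $\ker C^*$, the operator $A$ is an involution of trace
$$\operatorname{tr}A+\operatorname{tr}B=\operatorname{tr}\epsilon=\dim\ker C^*.$$
It is therefore the identity there. By (11), the real parts of the eigenvalues of $z$ lie in $(-1,0)\cup\{1\}$. No two eigenvalues can be opposite. ∎

**Lemma 7.** *If $q>0$ and $\dim M=4$, then $M$ is good.*

*Proof.* In type $(2,1,0)$ we have $H\ge0$ and $\dim M_-=1$. In type $(0,2,0)$ we have $H=0$. In both cases $B>0$ by (12), and Lemma 6 applies.

The remaining type is $(1,1,1)$. Let $a_+=a|_{M_+}$ have trace $x>0$ and determinant $p>0$. Then $a|_{M_-}$ has determinant $1/p$. Call its trace $-y$, so that $y>0$.

Put $t=\operatorname{tr}A=-\operatorname{tr}B$ and $t_\pm=\operatorname{tr}(Aa_+^{\pm1})$. The Cayley–Hamilton identities on $M_\pm$, together with (9) and (10), give
$$\begin{aligned}
t_++pt_-&=xt,\\
(1-t_+)+p^{-1}(1-t_-)&=yt,\\
xt_+-pt-y(1-t_+)+p^{-1}t&=x/p-py.
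\end{aligned}$$
Eliminating $t_\pm$ yields
$$\Big((x+y)(x+p^2y)+\frac{(1-p^2)^2}{p}\Big)\,t=(1+p^3)\Big(\frac xp+y\Big).$$
So $\operatorname{tr}A>0$.

If $A\ge0$, then the compression $A+a_++a_+Aa_+$ of $H$ to the plane $M_+$ is positive definite. But $H$ has only one positive eigenvalue. Thus $A$ has eigenvalues $\alpha_1>0>\alpha_2$ with $\alpha_1+\alpha_2>0$.

The block $-B$ has the same eigenvalues, because $\operatorname{tr}B=-\operatorname{tr}A$ and $\delta^2=1$ gives $\operatorname{tr}B^2=\operatorname{tr}A^2$. No sum $\alpha_i+\alpha_j$ vanishes, so $M$ is good by (11). ∎

Proposition 4 and Lemmas 5 and 7 complete the proof of Theorem B.

## 7. Proof of Theorem C

We use classical tensor product decompositions and Casimir values (see, for example, [Sl]). Modules of exceptional groups are named by their dimensions. In every case of the theorem, $U_\lambda^{\otimes2}$ is multiplicity-free. So all invariant metrics are symmetric by Lemma 2.

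### 7.1. Cases covered by Theorem B

If all weights of $U_\lambda$ have multiplicity one, then each $U_\nu\otimes U_\lambda$ is multiplicity-free. Hence $m(\lambda)$ is at most the number of summands of $U_\lambda^{\otimes2}$. This number is:

- at most 3 for the vector representations and for the $27$ of $E_6$;
- 4 for the $7$ of $G_2$ and for the $56$ of $E_7$;
- $n+1$ for the $(n+1)$-dimensional module $U_n$ of $SL_2$.

It remains to treat $F_4$ and to produce the asserted exceptional values.

### 7.2. Three five-dimensional spaces

For $F_4$ and $E_8$ take $M=M_\lambda$. Since $U_\lambda$ is self-dual, each summand of $U_\lambda^{\otimes2}$ contributes one eigenvalue of $a$. The data are as follows.

| | $S^2U_\lambda$ | $\kappa/2$ | $\Lambda^2U_\lambda$ | $\kappa/2$ |
|---|---|---|---|---|
| $F_4$ | $1,\ 26,\ 324$ | $0,\ 12,\ 26$ | $52,\ 273$ | $18,\ 24$ |
| $E_8$ | $1,\ 3875,\ 27000$ | $0,\ 48,\ 62$ | $248,\ 30380$ | $30,\ 60$ |

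For $SL_2$ and $n\ge4$, take the multiplicity space of $U_{3n-8}$ in $U_n^{\otimes3}$. The contributing summands of $U_n^{\otimes2}$ are $U_{2j}$ with $n-4\le j\le n$. They have sign $(-1)^{n-j}$ and $\kappa/2=j(j+1)$.

In all three cases $\dim M=5$ and $\operatorname{tr}\epsilon=1$. Also $m_+=1$:

- For $F_4$, we have $S^3(26)=1+26+273+324+2652$.
- For $E_8$, the adjoint module occurs once in $S^3\mathfrak g$ by Kostant's theorem, since the exponents are $1,7,\dots$.
- For $SL_2$, $m_+$ is the number of partitions of 4 into at most three parts minus the corresponding number for 3, namely $4-3$.

So the type is $(1,2,0)$. Thus $\det a=1$, and $H\ge0$ has rank one. With $N=2n-3\ge5$, fact (F1) and $\det a=1$ give the eigenvalues of $a$:

| | on $M_+$ | on $M_-$: $-u_1,\ -u_2$ |
|---|---|---|
| $F_4$ | $q^{10},\ q^{-4},\ q^{-16}$ | $-q^{8},\ -q^{2}$ |
| $E_8$ | $q^{22},\ q^{8},\ q^{-40}$ | $-q^{20},\ -q^{-10}$ |
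| $SL_2$ | $q^{2N+2},\ q^{-2},\ q^{2-2N}$ | $-q^{N-1},\ -q^{-N-1}$ |

For $q>0$, put $h_i=H_{ii}\ge0$ in the basis of $M_-$ used in (12). Since $|H_{12}|^2=h_1h_2$,
$$\det B=\frac{(h_1+u_1)(h_2+u_2)}{(1+u_1^2)(1+u_2^2)}-\frac{h_1h_2}{(1+u_1u_2)^2}.\tag{13}$$

### 7.3. The group $F_4$

Besides the decomposition of $26\otimes26$, we have
$$\begin{aligned}
26\otimes52&=26+273+1053,\\
26\otimes273&=26+52+273+324+1053+1274+4096,\\
26\otimes324&=26+273+324+1053+2652+4096.
\end{aligned}$$
So the space $M$ of Section 7.2 is the only multiplicity space of dimension greater than four. By Lemma 6 and (12), it suffices to show $\det B>0$.

The expressions for $B_{ii}$ and $\det B$ are unchanged under $(u_i,h_i)\mapsto(u_i^{-1},h_iu_i^{-2})$. We may therefore assume $u_1\ge u_2\ge1$. After clearing positive denominators, (13) becomes
$$(1+u_1u_2)^2(u_1u_2+u_1h_2+u_2h_1)-(u_1-u_2)^2h_1h_2.$$
From $B_{22}\le1$ we get $h_2\le1+u_2^2-u_2\le u_2^2$. Hence
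$$(u_1-u_2)^2h_1h_2\le u_1^2u_2^2h_1\le(1+u_1u_2)^2u_2h_1 .$$
Thus $\det B>0$, and $F_4$ has no positive exceptional value.

### 7.4. The group $E_8$, and $SL_2$ with $n\ge4$

Let $q>1$, so that the five eigenvalues of $a$ are distinct. We claim that the diagonal entry of $H$ at the eigenvalue $x$ is
$$(1+x+x^2)\prod_{y\ne x}\frac{1+xy}{x-y},\tag{14}$$
where $y$ runs over the other four eigenvalues.

Let $e_1,\dots,e_4$ be the elementary symmetric functions of these four, so that $e_4=1/x$. Put $\Pi=\prod_y(x-y)$, and let $d$ be the diagonal entry of $\delta$ at $x$. Taking the trace of $\delta a^{-2}\prod_y(a-y)$ and using (9) and (10), we find
$$x^{-2}\Pi d=(x^{-1}+xe_3)+e_1+e_2+e_3+x^{-1}(x+e_1).$$
Since $\Pi=x^4-e_1x^3+e_2x^2-e_3x+x^{-1}$, it follows that
$$\Pi\big((1+x^2)d+x\big)=(1+x+x^2)(1+e_1x+e_2x^2+e_3x^3+e_4x^4).$$
This proves (14).

Now let $q\to\infty$. For $E_8$, formula (14) gives
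$$\begin{aligned}
h_1&\sim q^{40+(42+28+10)-(22+20+20+20)}=q^{38},\\
h_2&\sim q^{(12+10)-(22+8-10+20)}=q^{-18}.
\end{aligned}$$
For $SL_2$ it gives
$$\begin{aligned}
h_1&\sim q^{(2N-2)+(4N-2)-(5N-1)}=q^{N-3},\\
h_2&\sim q^{(N+1)-(2N-2)}=q^{3-N}.
\end{aligned}$$
In both cases the first fraction in (13) tends to 0 and the second tends to 1. Hence $\det B\to-1$.

At $\hbar=0$, the operator $H$ vanishes on $M_-$ and $u_i=1$, so $\det B=1/4$. By continuity, $B$ is singular at some $q>1$. By (11) and Proposition 4, this $q$ is exceptional.

### 7.5. The group $SL_2$ with $n=3$

Let $q$ be complex again. The multiplicity space $M$ of $U_3$ in $U_3^{\otimes3}$ has dimension four. Its type is $(1,1,1)$, since $S^3U_3=U_9+U_5+U_3$ and $\Lambda^3U_3=U_3$. The eigenvalues of $a$ are $q^7,q^{-3},-q,-q^{-5}$. As in Lemma 7, $\operatorname{tr}A=-\operatorname{tr}B$ and $\operatorname{tr}A^2=\operatorname{tr}B^2$, so $\det A=\det B$.

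On $\Lambda^2M$ put $\tilde\delta=\Lambda^2\delta$ and $L=\Lambda^2a+\Lambda^2a^{-1}$. With $w=q^2+q^{-2}$, the operator $L$ has three distinct double eigenvalues
$$l_0=w^2-2,\qquad l_1=-w,\qquad l_2=-(w^4-4w^2+2).$$
The $l_0$-eigenspace is $\Lambda^2M_+\oplus\Lambda^2M_-$.

Relations (8) and (10) also hold on $\Lambda^2M$. Together with (9), they give
$$\operatorname{tr}\tilde\delta=-2,\qquad \operatorname{tr}(\tilde\delta L)=0,\qquad \operatorname{tr}(\tilde\delta L^2)=2(l_0+l_1+l_2)-4.$$
Taking half the trace of $\tilde\delta(L-l_1)(L-l_2)$, we obtain
$$\begin{aligned}(l_0-l_1)(l_0-l_2)\det B&=l_0+l_1+l_2-2-l_1l_2\\&=-(w^5+w^4-4w^3-5w^2+3w+6).\end{aligned}$$

The squares of the roots of this quintic have sum 9 and product 36. Since $36>(9/5)^5$, the arithmetic–geometric mean inequality shows that some root $w$ is not real. A corresponding $q$ is not a root of unity, and $B$ is singular there. This $q$ is exceptional, which completes the proof of Theorem C. ∎

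We have not determined which of the two failures in Theorem B, nonexistence or nonuniqueness, occurs for a given metric at an exceptional value.
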